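\documentclass{amsart}
\usepackage{amssymb}

\title{A short proof of the alcove path formula in equivariant $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\O{\mathcal{O}}
\def\L{\mathcal{L}}
\def\F{\mathcal{F}}
\def\Waff{W_{\mathrm{aff}}}
\def\hR{\mathfrak{h}^*_\mathbb{R}}
\newcommand{\step}[1]{\stackrel{#1}{\longrightarrow}}

\begin{document}

\begin{abstract}
We give a short proof of the Chevalley-type formula of Lenart and Postnikov for
the equivariant $K$-theory of $G/B$, for all weights and all alcove paths. To
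each alcove we attach a two-term recursion for the left action of the Weyl
group. Schubert classes multiplied by a line bundle solve this recursion for a
translate of the fundamental alcove. An explicit substitution turns a solution
for any alcove into a solution for an adjacent one, and the formula is the
composite of these substitutions. Neither the Yang-Baxter equation nor the
affine Hecke algebra is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

A Chevalley-type formula expands the product of a line bundle and a Schubert
class on a flag variety $G/B$ in the Schubert basis. The model for such formulas
is Chevalley's rule in cohomology~\cite{Chev}. In the equivariant Grothendieck
ring $K_T(G/B)$, rules were found by Fulton and Lascoux~\cite{FL} in type $A$,
by Pittie and Ram~\cite{PR} for dominant weights, and by Griffeth and
Ram~\cite{GR} for antidominant weights. Lenart and Postnikov~\cite{LP} found a
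single rule for all weights. It is a sum over saturated chains in the Bruhat
order, selected by an alcove path, and it has no cancellations when the weight
is dominant or antidominant and the path is reduced. A different rule for all
weights is due to Willems~\cite{Wil}.

The proof in~\cite{LP} writes the rule as a product of operators, one for each
step of the path. It first shows that the product does not depend on the path,
by means of a Yang-Baxter equation that rests on the rank two computations
of~\cite{BFP}. It then moves a Demazure operator through the product and
identifies the resulting terms by folding the path. A second proof comes from
Ram's change of basis formula in the affine Hecke algebra~\cite{Ram}. Mihalcea,
Naruse, and Su~\cite{MNS2} rewrite that formula in the language of~\cite{LP},
deduce a rule for motivic Chern classes, and recover the rule in $K_T(G/B)$ by
specializing the Hecke parameter. This route rests on the identification of the
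affine Hecke algebra, in its Bernstein presentation, with an algebra of alcove
walks. There are also extensions to Kac-Moody groups for dominant and
antidominant weights~\cite{LS}, obtained through LS-paths, and to semi-infinite
flag manifolds~\cite{LNS}.

In this paper, we prove the formula of Lenart and Postnikov in full by checking
one identity at one wall. The argument has the following features.
\begin{itemize}
\item It never compares two paths. No braid relation or Yang-Baxter equation has
to be verified, and independence of the path is a consequence.
\item The identity at a wall involves four terms. There are no sums over root
strings or over foldings, and no parameter to specialize.
\item Dominant and nondominant weights, and reduced and nonreduced paths, are
treated at once.
\item The only inputs are the Kostant-Kumar description of $K_T(G/B)$, on which
\cite{LP} also relies, and textbook facts about Weyl groups. No lemma
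of~\cite{LP} is assumed.
\end{itemize}

As a preview, here is the nonequivariant form of the formula. Join the
fundamental alcove $A_\circ$ to $A_\circ-\lambda$ by a sequence of adjacent
alcoves, and let $-\beta_1,\dots,-\beta_l$ be the roots giving the directions in
which the walls are crossed. For a positive root $\beta$, let $B_\beta$ send
$[\O_{X_w}]$ to $[\O_{X_{ws_\beta}}]$ if $w$ covers $ws_\beta$, and to zero
otherwise. Put $B_{-\beta}=-B_\beta$.

\begin{theorem}[\cite{LP}]
\label{th:intro}
Multiplication by $[\L_\lambda]$ on $K(G/B)$ is the operator
$(1+B_{\beta_l})\cdots(1+B_{\beta_1})$.
\end{theorem}

The idea of our proof is to give a meaning to each factor separately. In the
equivariant ring, the Schubert classes are generated from the class of a point
by the left action of the Weyl group. We write down a version of this recursion
for every alcove. The equivariant form of $1+B_\beta$ carries the solution for
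one alcove to the solution for the next, while translating the alcove by a
weight amounts to multiplying by a line bundle. Comparing the two ways of
getting from $A_\circ-\lambda$ to $A_\circ$ gives the formula.

Several ingredients come from earlier work. The left action and its effect on
Schubert classes are well known; see~\cite{Knu,MNS1}. It is used in~\cite{MNS2}
to reduce multiplication by a line bundle to the class of a point. The closest
work to ours is that of Koncki and Weber~\cite{KW} on twisted motivic Chern
classes, which depend on an alcove and a parameter $y$. Our
recursion~\eqref{eq:rec} is their left recursion at $y=0$, with all characters
inverted. Our Proposition~\ref{prop:wall} is a counterpart of the wall-crossing
formulas of Su, Zhao, and Zhong~\cite{SZZ} and of~\cite[Section~9]{KW}, whose
relation to Chevalley formulas is discussed in~\cite{MNS2}. In those papers the
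classes are first constructed geometrically, and \cite{KW} obtains this
wall-crossing from a second, right-handed recursion. The step that appears to be
new is to take the left recursion as a definition and to check directly that
crossing a wall preserves it. The intermediate classes then need no separate
construction.

The paper is organized as follows. Sections~\ref{sec:notation}
and~\ref{sec:K} contain the background on alcoves and on $K_T(G/B)$.
Section~\ref{sec:formula} states the formula. Its proof occupies
Sections~\ref{sec:families} and~\ref{sec:wall}. In Section~\ref{sec:operator} we
deduce the operator form of the formula, and Section~\ref{sec:examples} gives
two examples.

\section{Notation}
\label{sec:notation}

We keep the conventions of~\cite{LP}. Thus $G\supset B\supset T$ are a
connected, simply connected, simple complex Lie group, a Borel subgroup, and a
maximal torus. We write $\Phi=\Phi^+\sqcup\Phi^-\subset\hR$ for the roots,
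$\alpha_i$ for the simple roots, $\beta^\vee$ for the coroot of $\beta$,
$\Lambda$ for the weight lattice, and $W$ for the Weyl group, with simple
reflections $s_i$ and length function $\ell$. The notation $w\gtrdot ws_\beta$
means that $\ell(ws_\beta)=\ell(w)-1$. We use two standard facts
\cite[Sections~1.4, 5.2, and~5.7]{Hum}.
\begin{enumerate}
\item[(W1)] For $\beta\in\Phi^+$, we have $\ell(ws_\beta)<\ell(w)$ if and only
if $w\beta\in\Phi^-$.
\item[(W2)] If $\alpha$ is a simple root, then $s_\alpha$ permutes
$\Phi^+\setminus\{\alpha\}$, and $\ell(s_\alpha w)=\ell(w)\pm1$.
\end{enumerate}
For a simple root $\alpha$ and a positive root $\beta$, put
$$
a_\alpha(w):=\begin{cases}1&\text{if }s_\alpha w\gtrdot w,\\
0&\text{otherwise,}\end{cases}
\qquad
b_\beta(w):=\begin{cases}1&\text{if }w\gtrdot ws_\beta,\\
0&\text{otherwise,}\end{cases}
\qquad b_{-\beta}:=-b_\beta.
$$

For $\beta\in\Phi$ and $k\in\Z$, let $s_{\beta,k}:\xi\mapsto s_\beta\xi+k\beta$
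be the reflection in the hyperplane
$H_{\beta,k}=\{\xi\in\hR\mid(\xi,\beta^\vee)=k\}$. These reflections generate
the {\it affine Weyl group\/} $\Waff$. Each $v\in\Waff$ is uniquely a product
$t_\mu\bar v$, where $\bar v\in W$ and $t_\mu$ is the translation by an element
$\mu$ of the root lattice. The {\it alcoves\/} are the connected components of
the complement of the hyperplanes. They are permuted simply transitively by
$\Waff$; see~\cite[Chapter~4]{Hum}. The {\it fundamental alcove\/} $A_\circ$ is
defined by $0<(\xi,\beta^\vee)<1$ for all $\beta\in\Phi^+$, and
$A_\lambda:=A_\circ+\lambda$ is an alcove for each $\lambda\in\Lambda$. For an
alcove $A$ and a root $\alpha$, the integer
$$
c_\alpha(A):=\lceil(\xi,\alpha^\vee)\rceil,\qquad \xi\in A,
$$
does not depend on $\xi$. We write $A\step{\beta}A'$ if $A$ and $A'$ are
distinct alcoves with a common wall $H_{\beta,k}$, and $\beta$ points from $A$
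to $A'$. In this case no other hyperplane separates $A$ from $A'$, and
$vA\step{\bar v\beta}vA'$ for all $v\in\Waff$.

Given $\lambda\in\Lambda$, consider any {\it alcove path}
\begin{equation}
\label{eq:path}
A_\circ=A_0\step{-\beta_1}A_1\step{-\beta_2}\cdots\step{-\beta_l}A_l=A_{-\lambda},
\end{equation}
and let $r_j$ be the reflection in the common wall of $A_{j-1}$ and $A_j$. The
sequences $(\beta_1,\dots,\beta_l)$ and $(r_1,\dots,r_l)$ are the {\it
$\lambda$-chain of roots\/} and the {\it $\lambda$-chain of reflections\/} of
the path. Note that $\bar r_j=s_{\beta_j}$.

In~\cite{LP} the same data are also described by words. Let $\theta^\vee$ be the
highest coroot, $\alpha_0:=-\theta$, and $s_0:=s_{\theta,1}$. The neighbors of
$A_\circ$ are given by $A_\circ\step{-\alpha_i}s_iA_\circ$, where $i=0$ is
allowed. So the paths~\eqref{eq:path} correspond to the decompositions
$s_{i_1}\cdots s_{i_l}$, reduced or not, of the element of $\Waff$ that takes
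$A_\circ$ to $A_{-\lambda}$. Under this correspondence
$A_j=s_{i_1}\cdots s_{i_j}A_\circ$ and
$\beta_j=\bar s_{i_1}\cdots\bar s_{i_{j-1}}(\alpha_{i_j})$.

\section{Equivariant $K$-theory and the Left Action}
\label{sec:K}

In this section, we state the facts about $K_T(G/B)$ that we take as known, and
we compute the left action on Schubert classes.
\medskip

Let $\Z[X]$ be the representation ring of $T$, with basis $x^\mu$,
$\mu\in\Lambda$. Let $X_w=\overline{BwB/B}$ and
$\L_\lambda=G\times_B\C_{-\lambda}$, and let $*$ be the involution of $K_T(G/B)$
induced by duality of vector bundles. Following~\cite{LP}, put
$$
[\O_w]:=*[\O_{X_w}],\qquad e^\lambda:=*[\L_\lambda]=[\L_{-\lambda}].
$$
Let $\F$ be the algebra of functions $f:z\mapsto f|_z$ from $W$ to the fraction
field of $\Z[X]$. The {\it Demazure operators\/} are the $\Z[X]$-linear
operators on $\F$ given by
$$
(T_if)|_z:=\frac{f|_z-x^{-z\alpha_i}f|_{zs_i}}{1-x^{-z\alpha_i}}.
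$$
We use the following results of Kostant and Kumar~\cite{KK}.
\begin{enumerate}
\item[(K1)] The classes $[\O_w]$ form a $\Z[X]$-basis of $K_T(G/B)$. Restriction
to the fixed points $zB$ embeds $K_T(G/B)$ in $\F$ as a $\Z[X]$-subalgebra.
\item[(K2)] We have $e^\lambda|_z=x^{z\lambda}$. The class $[\O_1]$ vanishes at
all $z\ne1$, and its value at $1$ is
$\Delta:=\prod_{\gamma\in\Phi^+}(1-x^{-\gamma})$.
\item[(K3)] If $\ell(ws_i)>\ell(w)$, then $T_i[\O_w]=[\O_{ws_i}]$.
\end{enumerate}

A simple reflection $s$ acts on $\Z[X]$ by $x^\mu\mapsto x^{s\mu}$. Its {\it
left action\/} on $\F$ is
$$
(sf)|_z:=s(f|_{sz}).
$$
It is immediate from the formulas that this is a ring automorphism which sends
$x^\mu$ to $x^{s\mu}$, fixes every $e^\lambda$, and commutes with every $T_i$.
The next lemma is known (cf.~\cite[Section~5]{MNS1}); we include its proof.

\begin{lemma}
\label{lem:left}
Let $\alpha$ be a simple root and $s=s_\alpha$. For all $w\in W$,
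$$
s[\O_w]=x^{a_\alpha(w)\alpha}\,[\O_w]+(1-x^\alpha)\,a_\alpha(w)\,[\O_{sw}].
$$
\end{lemma}

\begin{proof}
By (W2), the element $D=\Delta/(1-x^{-\alpha})$ is fixed by $s$. By (K2) and
(K3), the function $[\O_s]$ equals $D$ at $1$ and at $s$, and vanishes
elsewhere. The function $s[\O_1]$ equals $(1-x^\alpha)D$ at $s$ and vanishes
elsewhere. Hence
$$
s[\O_1]=x^\alpha[\O_1]+(1-x^\alpha)[\O_s],\qquad s[\O_s]=[\O_s].
$$
Suppose that $sw\gtrdot w$, and let $w=s_{i_1}\cdots s_{i_m}$ be reduced. By
(K3), the operator $T_{i_m}\cdots T_{i_1}$ sends $[\O_1]$ to $[\O_w]$ and
$[\O_s]$ to $[\O_{sw}]$. Applying it to the two identities gives the lemma for
$w$ and for $sw$.
\end{proof}

\section{The $K_T$-Chevalley Formula}
\label{sec:formula}

In this section, we state the main theorem of~\cite{LP}.
\medskip

Fix a path~\eqref{eq:path}. For $J=\{j_1<\cdots<j_m\}\subseteq\{1,\dots,l\}$,
put $r_J:=r_{j_1}\cdots r_{j_m}$, and let $n(J)$ be the number of $j\in J$ with
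$\beta_j\in\Phi^-$. For $u\in W$, call $J$ {\it $u$-admissible\/} if
$$
u\gtrdot u\bar r_{j_1}\gtrdot u\bar r_{j_1}\bar r_{j_2}\gtrdot\cdots\gtrdot u\bar r_J.
$$

\begin{theorem}[{\cite[Theorem~6.1]{LP}}]
\label{th:main}
For every weight $\lambda$, every alcove path~\eqref{eq:path}, and every
$u\in W$, we have
\begin{equation}
\label{eq:main}
e^\lambda\cdot[\O_u]=\sum_J(-1)^{n(J)}\,x^{-u\,r_J(-\lambda)}\,[\O_{u\bar r_J}],
\end{equation}
where $J$ runs over the $u$-admissible subsets of $\{1,\dots,l\}$.
\end{theorem}

Equivalently, the coefficient of $x^\mu[\O_w]$ in $e^\lambda\cdot[\O_u]$ is the
sum of $(-1)^{n(J)}$ over the $u$-admissible $J$ with $u\bar r_J=w$ and
$u\,r_J(-\lambda)=-\mu$. Theorem~\ref{th:intro} follows by applying $*$ and
setting every $x^\mu$ equal to $1$.

\section{Alcove Families}
\label{sec:families}

In this section, we attach a recursion to each alcove and solve it for the
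alcoves $A_\lambda$. We index the unknowns by $\Waff$ rather than by $W$, which
will keep track of the exponents in~\eqref{eq:main} for us.

\begin{definition}
\label{def:family}
Let $A$ be an alcove. An {\it $A$-family\/} is a collection $(f_v)_{v\in\Waff}$
of elements of $\F$ such that
\begin{align}
f_{t_\mu v}&=x^{-\mu}f_v,\label{eq:trans}\\
sf_v&=x^{c_\alpha(vA)\alpha}f_v+(1-x^\alpha)\,a_\alpha(\bar v)\,f_{sv},\label{eq:rec}
\end{align}
for all $v\in\Waff$, all $\mu$ in the root lattice, and all simple reflections
$s=s_\alpha\in W$.
\end{definition}

\begin{lemma}
\label{lem:unique}
An $A$-family is determined by its member $f_1$.
\end{lemma}

\begin{proof}
If $w\in W$ and $sw\gtrdot w$, then~\eqref{eq:rec} expresses $f_{sw}$ in terms
of $f_w$. So $f_1$ determines $f_w$ for all $w\in W$, and~\eqref{eq:trans}
determines the rest.
\end{proof}

\begin{lemma}
\label{lem:translate}
For every weight $\lambda$, the classes
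$f_v=x^{-v(\lambda)}e^\lambda\,[\O_{\bar v}]$ form an $A_\lambda$-family with
$f_1=[\O_1]$.
\end{lemma}

\begin{proof}
Condition~\eqref{eq:trans} is clear, and $f_1=[\O_1]$ by (K2). Put $w=\bar v$
and $\nu=v(\lambda)$, so that $vA_\lambda=\nu+wA_\circ$. For $\xi\in A_\circ$,
the number $(w\xi,\alpha^\vee)$ lies in $(0,1)$ or in $(-1,0)$ according as
$w^{-1}\alpha$ is positive or negative. By (W1), its ceiling is $a_\alpha(w)$.
Hence $c_\alpha(vA_\lambda)=(\nu,\alpha^\vee)+a_\alpha(w)$. By
Lemma~\ref{lem:left},
$$
sf_v=x^{-s\nu}e^\lambda\left(x^{a_\alpha(w)\alpha}[\O_w]
+(1-x^\alpha)\,a_\alpha(w)\,[\O_{sw}]\right).
$$
This is~\eqref{eq:rec}, because $-s\nu=-\nu+(\nu,\alpha^\vee)\alpha$ and
$f_{sv}=x^{-s\nu}e^\lambda[\O_{sw}]$.
\end{proof}

\section{Wall-Crossing}
\label{sec:wall}

In this section, we pass from an alcove to its neighbor and prove
Theorem~\ref{th:main}. We need one property of the Bruhat order. It is a
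left-handed form of \cite[Lemmas~11.1 and~11.2]{LP} and goes back to
Deodhar~\cite{Deo}.

\begin{lemma}
\label{lem:square}
Let $\alpha$ be a simple root, $s=s_\alpha$, $\beta\in\Phi$, and $w\in W$. Then
$$
a_\alpha(w)\,b_\beta(sw)-b_\beta(w)\,a_\alpha(ws_\beta)=
\begin{cases}\pm1&\text{if }w\beta=\pm\alpha,\\ 0&\text{otherwise.}\end{cases}
$$
\end{lemma}

\begin{proof}
Both sides change sign with $\beta$, so we may assume $\beta\in\Phi^+$. Put
$w'=ws_\beta$. The two products on the left are the indicator functions of the
conditions
$$
\text{(i)}\quad w\lessdot sw\gtrdot sw',\qquad\qquad
\text{(ii)}\quad w\gtrdot w'\lessdot sw'.
$$
If $w\beta=\pm\alpha$, then $sw=w'$ and $sw'=w$. By (W1) and (W2), only (i)
holds when $w\beta=\alpha$, and only (ii) holds when $w\beta=-\alpha$.

Otherwise $w\beta$ and $sw\beta$ have the same sign by (W2). If (i) or (ii)
holds, then this sign is negative by (W1), and $\ell(sw')=\ell(w)$. Applying
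(W1) again, we get
$$
\ell(w')<\ell(w)=\ell(sw')<\ell(sw).
$$
Since $s$ changes lengths by exactly one, both (i) and (ii) hold.
\end{proof}

\begin{proposition}
\label{prop:wall}
Let $A\step{\beta}A'$, and let $r$ be the reflection in the common wall. If
$(f_v)$ is an $A$-family, then
$$
g_v:=f_v+b_\beta(\bar v)\,f_{vr}
$$
is an $A'$-family, and $g_1=f_1$.
\end{proposition}

\begin{proof}
Condition~\eqref{eq:trans} passes from $f$ to $g$, and $g_1=f_1$ because
$b_\beta(1)=0$. To check~\eqref{eq:rec}, fix $v$ and $s=s_\alpha$. Write
$w=\bar v$, $a=a_\alpha$, $b=b_\beta$, $p=c_\alpha(vA)$, and $q=c_\alpha(vA')$.
Since $vrA=vA'$, the recursion for $f$ at $v$ and at $vr$ gives
$$
sg_v=x^{p\alpha}f_v+x^{q\alpha}b(w)f_{vr}
+(1-x^\alpha)\bigl(a(w)f_{sv}+b(w)\,a(ws_\beta)f_{svr}\bigr).
$$
We must show that this equals $x^{q\alpha}g_v+(1-x^\alpha)a(w)g_{sv}$, which is
$$
x^{q\alpha}f_v+x^{q\alpha}b(w)f_{vr}
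+(1-x^\alpha)\bigl(a(w)f_{sv}+a(w)\,b(sw)f_{svr}\bigr).
$$
The terms in $f_{vr}$ and $f_{sv}$ agree. What remains is the identity
\begin{equation}
\label{eq:key}
(x^{p\alpha}-x^{q\alpha})\,f_v=d\,(1-x^\alpha)\,f_{svr},
\end{equation}
where $d$ is the number computed in Lemma~\ref{lem:square}.

We have $vA\step{w\beta}vA'$. If $w\beta\ne\pm\alpha$, then $p=q$ and $d=0$, so
both sides of~\eqref{eq:key} vanish. If $w\beta=\pm\alpha$, then the common wall
of $vA$ and $vA'$ is some $H_{\alpha,k}$, and $(p,q,d)$ is $(k,k+1,1)$ or
$(k+1,k,-1)$, respectively. In both cases
$x^{p\alpha}-x^{q\alpha}=d\,(1-x^\alpha)\,x^{k\alpha}$. Moreover,
$vrv^{-1}=s_{\alpha,k}$, so $svr=t_{-k\alpha}v$. Thus
$f_{svr}=x^{k\alpha}f_v$ by~\eqref{eq:trans}, and~\eqref{eq:key} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Start at the end of the path, with the $A_{-\lambda}$-family
$$
f^l_v=x^{-v(-\lambda)}e^{-\lambda}\,[\O_{\bar v}]
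$$
of Lemma~\ref{lem:translate}. For $j=l,\dots,1$, put
\begin{equation}
\label{eq:iterate}
f^{j-1}_v:=f^j_v+b_{\beta_j}(\bar v)\,f^j_{vr_j}.
\end{equation}
Since $A_j\step{\beta_j}A_{j-1}$, Proposition~\ref{prop:wall} shows that $f^0$
is an $A_\circ$-family with $f^0_1=[\O_1]$. By Lemma~\ref{lem:unique}, it is the
family of Lemma~\ref{lem:translate} for the weight $0$, so $f^0_u=[\O_u]$. On
the other hand, we can expand $f^0_u$ by~\eqref{eq:iterate} for $j=1,\dots,l$ in
turn. Choosing the second summand exactly for $j\in J$ contributes
$(-1)^{n(J)}f^l_{ur_J}$ if $J$ is $u$-admissible, and zero otherwise. Therefore
$$
[\O_u]=\sum_J(-1)^{n(J)}\,x^{-u\,r_J(-\lambda)}\,e^{-\lambda}\,[\O_{u\bar r_J}],
$$
summed over the $u$-admissible $J$. Multiplying by $e^\lambda$
gives~\eqref{eq:main}.
\end{proof}

\section{Operator Notation}
\label{sec:operator}

Lenart and Postnikov also state their theorem as a factorization of the operator
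$E^\lambda$ of multiplication by $e^\lambda$. For completeness, we deduce that
form from Theorem~\ref{th:main}. As in \cite[Section~14]{LP}, the translation
uses Kostant's central points of alcoves~\cite{Kost}.
\medskip

Let $\rho$ be the sum of the fundamental weights and $h=(\rho,\theta^\vee)+1$.
Extend the scalars of $K_T(G/B)$ by adjoining $x^{\mu/h}$ for $\mu\in\Lambda$,
and define linear operators
$$
X^\mu[\O_w]:=x^{w\mu/h}\,[\O_w],\qquad
B_\beta[\O_w]:=b_\beta(w)\,[\O_{ws_\beta}].
$$
They satisfy $X^\mu B_\beta=B_\beta X^{s_\beta\mu}$.

\begin{corollary}[{\cite[Theorem~13.1]{LP}}]
For every $\lambda$-chain of roots $(\beta_1,\dots,\beta_l)$,
$$
E^\lambda=X^\rho\,(X^{\beta_l}+B_{\beta_l})\cdots(X^{\beta_1}+B_{\beta_1})\,X^{-\rho}.
$$
\end{corollary}

\begin{proof}
Put $\Theta_j=1+B_{\beta_j}X^{-h\,r_j(0)}$ and
$o_v=x^{-v(0)}[\O_{\bar v}]$ for $v\in\Waff$. Then
$\Theta_jo_v=o_v+b_{\beta_j}(\bar v)\,o_{vr_j}$ and
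$X^{h\lambda}o_v=x^{-v(-\lambda)}[\O_{\bar v}]$. So Theorem~\ref{th:main} says
that $E^\lambda=X^{h\lambda}\Theta_l\cdots\Theta_1$.

Let $s_{i_1}\cdots s_{i_l}$ be the word of the path, and put
$\zeta_j=s_{i_1}\cdots s_{i_j}(\rho/h)\in A_j$. For every $i$, including $i=0$,
we have $\rho/h-s_i(\rho/h)=\alpha_i/h$. Hence
$\zeta_{j-1}-\zeta_j=\beta_j/h$. Also
$\zeta_{j-1}=r_j(\zeta_j)=s_{\beta_j}\zeta_j+r_j(0)$. These two relations give
\begin{equation}
\label{eq:conj}
X^{-h\zeta_j}\,\Theta_j\,X^{h\zeta_{j-1}}=X^{\beta_j}+B_{\beta_j}.
\end{equation}
Finally, $\nu=h(\zeta_l+\lambda)$ is a weight in $hA_\circ$. So $\nu-\rho$ is
dominant and $(\nu-\rho,\theta^\vee)\le0$, which forces $\nu=\rho$. The product
of the identities~\eqref{eq:conj} is therefore
$X^{-\rho}E^\lambda X^\rho=(X^{\beta_l}+B_{\beta_l})\cdots(X^{\beta_1}+B_{\beta_1})$.
\end{proof}

\section{Examples for Type $A$}
\label{sec:examples}

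\begin{example}
Let $G=SL_2$, with positive root $\alpha=2\omega$ and $W=\{1,s\}$. Every alcove
has the form $A_{k\omega}$, and its family has $f_1=[\O_1]$ and
$f_s=x^{k\omega}e^{k\omega}$. For the wall $H_{\alpha,k}$ between
$A_{(k-1)\omega}$ and $A_{k\omega}$, Proposition~\ref{prop:wall} and
Lemma~\ref{lem:unique} give
$$
x^{k\omega}e^{k\omega}=x^{(k-1)\omega}e^{(k-1)\omega}+x^{k\alpha}[\O_1].
$$
After applying $*$, this is the relation coming from the exact sequence
$0\to\O(k-1)\to\O(k)\to\O_{\mathrm{pt}}\to0$ on $\mathbb{P}^1$.
\end{example}

\begin{example}
Let $G=SL_3$, with $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$, and take
$\lambda=\varepsilon_2$, which is neither dominant nor antidominant. There is a
path with $(\beta_1,\beta_2)=(\alpha_2,-\alpha_1)$ and
$(r_1,r_2)=(s_2,s_{\alpha_1,1})$. For the longest element $u=s_1s_2s_1$, two
applications of~\eqref{eq:iterate} give
$$
[\O_u]=f^1_u+f^1_{ur_1}=f^2_u-f^2_{ur_2}+f^2_{ur_1}-f^2_{ur_1r_2}.
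$$
Since $[\O_u]=1$, multiplying by $e^{\varepsilon_2}$ yields
$$
e^{\varepsilon_2}=x^{\varepsilon_2}-x^{\varepsilon_2}[\O_{s_1s_2}]
+x^{\varepsilon_1}[\O_{s_2s_1}]-x^{\varepsilon_1}[\O_{s_2}].
$$
\end{example}

\end{document}
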